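\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Kl}{K^{\le}}

\begin{document}

\title{Invariant manifolds of parabolic fixed points.\\ The exact threshold in the a posteriori theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an approximate parametrization of a stable manifold of a parabolic fixed point can be corrected to a true one of class $C^s$. If the contracting terms have degree $N$ and the error has order $\ell$, the condition is $\ell-N+1>\kappa(s)$, where $\kappa(s)$ is a growth exponent of the flow of the leading terms. This condition is sufficient and, for every admissible choice of the leading terms, necessary, the borderline case included. It improves the a posteriori theorem of Baldom\'a, Fontich and Mart\'{\i}n.

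We also show that the stable manifold is as smooth as the map when the expanding terms have lower degree than the contracting ones, and we prove analyticity in critical cases which earlier results exclude.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A fixed point at which a map is tangent to the identity is called parabolic. Such points control, for instance, the motions of the three body problem that reach infinity with zero velocity \cite{McG}. All the contraction near them is nonlinear, and the stable set is typically a manifold over a cone with vertex at the point.

The parametrization method \cite{CFL} describes this manifold by an immersion $K$ and a map $R$ such that
\begin{equation}\label{inv}
F\circ K=K\circ R .
\end{equation}
One first finds $\Kl$ and $R$ solving \eqref{inv} up to an error of order $\ell$, and then corrects $\Kl$. The aim of this paper is to find exactly how large $\ell$ must be for the correction to exist, to be unique and to be of class $C^s$.

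One-dimensional manifolds of $C^r$ maps were treated by this method in \cite{BFLM}. In dimension one the critical order is tied to the iterative residue; see \cite{EN} for sharp results in finite regularity. Lipschitz and analytic manifolds of higher dimension were constructed in \cite{BF}. The work closest to ours is that of Baldom\'a, Fontich and Mart\'{\i}n \cite{BFM1,BFM2}. Let $N$ and $M$ be the degrees of the leading terms along the manifold and transversal to it. The main theorem of \cite{BFM1} provides a $C^s$ solution, $s\ge1$, if
\begin{equation}\label{old}
\ell-N+1>\frac{B_p}{a_p}+s\max\Big\{\eta-\frac{A_p}{d_p},0\Big\},\qquad \eta=1+N-\min\{N,M\},
\end{equation}
and an analytic one if the data are analytic and $A_p>b_p$. The constants, recalled in Section~\ref{setup}, are worst-case rates for a single iterate in a chosen norm. The later extensions to tori \cite{BFM3} and to Banach spaces \cite{BMS} concern analytic maps. The a posteriori theorem in \cite{BMS} still requires $A_p>b_p$ and $\ell-N+1>B_p/a_p$.

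We replace \eqref{old} by
\begin{equation}\label{new}
\ell-N+1>\kappa(s),
\end{equation}
where $\kappa(s)$ does not depend on the norms. It is at most the right hand side of \eqref{old} \emph{with $\eta$ replaced by $1$}, and it may be far smaller. Our results are the following.
\begin{itemize}
\item Condition \eqref{new} is sufficient (Theorem~\ref{main}).
\item For all admissible leading terms, if \eqref{new} fails then so does the conclusion, for a suitable remainder (Theorem~\ref{converse}).
\item The manifold, as opposed to its parametrization with a prescribed $R$, exists under a much weaker condition. If $M<N$ it loses no derivatives (Theorem~\ref{graph} and Corollary~\ref{noloss}).
\item Analyticity holds whenever complex orbits near the cone decay like the real ones. This includes spiralling orbits and cones of invariant rays, for which $A_p>b_p$ fails in every norm (Theorem~\ref{analytic}).
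\end{itemize}
We work in finite dimension and with integer $s$. We do not claim that our condition for analyticity is necessary.

The existence proof is a graph transform with weights, in the spirit of the $C^r$ section theorem \cite{HPS}. For \eqref{inv} it reduces to the limit $F^{-\nu}\circ\Kl\circ R^\nu$, familiar from linearization theory \cite{St}. The use of asymptotic rates instead of one-step bounds, and Lemma~\ref{unif}, go back to Fenichel \cite{Fe}. Cocycles which combine a weight with a power of the derivative give sharp bounds for transfer operators in \cite{GL}. We adapt these ideas to the parabolic time scales. The converse combines a category argument with perturbations which vanish to order $s$ along a worst orbit.

Section~\ref{results} contains the statements and Section~\ref{examples} the examples. Section~\ref{flow} collects the properties of the leading flow. Sections~\ref{diff}, \ref{anal} and \ref{conv} deal with the differentiable case, the analytic case and the converse.

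\section{Main results}\label{results}

\subsection{Set up}\label{setup}

Let $U$ be a neighborhood of $0\in\RR^n\times\RR^m$ and let $F:U\to\RR^{n+m}$ have the form
\begin{equation}\label{defF}
F(x,y)=\big(x+p(x,y)+f(x,y),\ y+q(x,y)+g(x,y)\big).
\end{equation}
Here $p,q$ are homogeneous polynomials of degrees $N,M\ge2$, and $f,g$ are of order $N+1$ and $M+1$. If $M>N$ we regard $q$ as a part of $g$ and put $M=N$, $q=0$. Thus $M\le N$ from now on. We write
\[
p_0(x)=p(x,0),\qquad Q(x)=D_yq(x,0),\qquad \iota(x)=(x,0).
\]
We fix norms in $\RR^n$ and $\RR^m$, and use their maximum in the product. All norms, including operator norms, are denoted by $|\cdot|$. We extend them to complex vectors by $|z|=\sup_\vartheta|\mathrm{Re}\,e^{\mathrm{i}\vartheta}z|$.

Let $V\subset\RR^n\setminus\{0\}$ be open and nonempty, with $\lambda V\subset V$ for $0<\lambda\le1$. Put $V_\rho=V\cap\{|x|<\rho\}$. Let $\Co$ be the closure of $\bigcup_{\lambda>0}\lambda V$, and $\Sigma=\Co\cap\{|x|=1\}$. For a small $\rho_0>0$ we consider the following hypotheses.
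\begin{itemize}
\item[H1] $a_p:=\inf_{V_{\rho_0}}(|x|-|x+p_0(x)|)/|x|^N>0$.
\item[H2] $q(x,0)\equiv0$. If $M<N$, the eigenvalues of $Q(x)$ have positive real part for all $x\in\Sigma$.
\item[H3] There is $a_V>0$ with $\mathrm{dist}(x+p_0(x),V_{\rho_0}^c)\ge a_V|x|^N$ on $V_{\rho_0}$.
\item[H3$^-$] There is a map $R:V_{\rho_0}\to V_{\rho_0}$ with $R(x)=x+p_0(x)+O(|x|^{N+1})$.
\end{itemize}
H1 and H3 are those of \cite{BFM1}, while H2 is weaker than its counterpart there. Clearly H3 implies H3$^-$.

For functions on $V_\rho$, or on $\Delta=\{|y|<|x|<\rho_0\}$, let $\X^s_k$ be the space of $C^s$ functions $h$ such that $|D^jh|\le C|x|^{k-j}$ for $0\le j\le s$. For functions with values in $\RR^n\times\RR^m$ let
\[
\Y^s_k=\X^s_{k+N-1}\times\X^s_{k+M-1}.
\]
For $k\ge2$, the regularity we need from $F$ is
\begin{itemize}
\item[HF] $(f,g)\in\Y^{s+1}_2+\Y^{\max\{s,1\}}_k$ on $\Delta$.
\end{itemize}
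By Taylor's formula, a $C^r$ map \eqref{defF} with $r\ge N+1$ satisfies HF for all $s<r$ and all $k$. It also satisfies HF for $s=r$ if $k+N-1\le r$.

Let $\phi_t$ be the flow of $\dot x=p_0(x)$. Under H1 and H3$^-$ it leaves $\Co$ positively invariant (Lemma~\ref{decay}). For $x\in\Co\setminus\{0\}$ we put
\[
\sigma(t,x)=\frac{|\phi_t(x)|}{|x|},\qquad \Lambda(t,x)=\max\Big\{1,\frac{|D\phi_t(x)|}{\sigma(t,x)}\Big\}.
\]
Let $\Phi_p(t,x)=D\phi_t(x)$. If $M=N$, let $\Phi_q(t,x)$ solve $\dot\Phi=Q(\phi_t(x))\Phi$, $\Phi(0)=\Id$. For $*=p,q$ we define
\begin{equation}\label{defkappa}
\kappa_*(s)=(N-1)\limsup_{t\to\infty}\frac{1}{\log t}\,\log\max_{x\in\Sigma}\Big(|\Phi_*(t,x)^{-1}|\,\Lambda(t,x)^s\Big),
\end{equation}
with the convention $\kappa_q=-\infty$ if $M<N$. Finally,
\[
\kappa(s)=\max\{\kappa_p(s),\kappa_q(s)\}.
\]
These exponents are nondecreasing in $s$ and independent of the norms. In the analytic case we use the hypothesis
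\begin{itemize}
\item[HC] There are $\gamma,C>0$ such that, if $z\in\CC^n$ and $\mathrm{dist}(z,\Sigma)\le\gamma$, then $\phi_t(z)$ exists for all $t\ge0$ and $|\phi_t(z)|\le C(1+t)^{-1/(N-1)}$.
\end{itemize}

The remaining constants of \cite{BFM1} are, with extrema over $V_{\rho_0}$,
\begin{gather*}
b_p=\sup\frac{|p_0(x)|}{|x|^N},\qquad A_p=\inf\frac{1-|\Id+Dp_0(x)|}{|x|^{N-1}},\\
B_p=\sup\frac{|\Id-Dp_0(x)|-1}{|x|^{N-1}},\qquad B_q=\inf\frac{1-|\Id-Q(x)|}{|x|^{M-1}} .
\end{gather*}
Moreover $d_p=b_p$ if $A_p>0$, $c_p=b_p$ if $B_q>0$, and otherwise these constants equal $a_p$.

\begin{proposition}\label{compare}
Assume H1 and H3$^-$, and let $\mu_p=\max\{1-A_p/d_p,0\}$. Then
\[
N\le\kappa_p(s)\le \frac{B_p}{a_p}+s\mu_p,\qquad \kappa_q(s)\le-\frac{B_q}{c_p}+s\mu_p .
\]
If $A_p>b_p$, then HC holds.
\end{proposition}

In \cite{BFM1} it is assumed that $B_q>0$ if $M<N$, which gives the spectral condition in H2, and that $B_q>-Na_p$ if $M=N$. In both cases $\kappa(s)\le B_p/a_p+s\mu_p$. Hence \eqref{old} implies \eqref{new}.

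\subsection{A posteriori result}

\begin{theorem}\label{main}
Let $s\ge0$ be an integer and $k\ge2$ a real number. Assume H1, H2 and HF. Let $\Kl:V_{\rho_0}\to U$ and $R:V_{\rho_0}\to V_{\rho_0}$ satisfy
\begin{equation}\label{data}
\Kl-\iota\in\X^s_2,\qquad R-\Id-p_0\in\X^s_{N+1},\qquad F\circ\Kl-\Kl\circ R\in\Y^s_k .
\end{equation}
If $k>\kappa(s)$, then for $\rho$ small there is $K^>\in\X^s_k$ on $V_\rho$ such that $K=\Kl+K^>$ satisfies \eqref{inv}. Every solution of \eqref{inv} which differs from $\Kl$ by $O(|x|^k)$ agrees with $K$ near the origin.

Moreover $F^i(K(x))\to0$ as $i\to\infty$ and, if $s\ge1$, $DK(x)\to(\Id,0)^\top$ as $x\to0$. If the hypotheses hold for every $s$, then $K$ is $C^\infty$ on a fixed $V_\rho$.
\end{theorem}

An error of order $\ell$ corresponds to $k=\ell-N+1$. Note that the $y$-component of the error only needs to be of order $\ell-(N-M)$, and that H3 is not assumed.

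\begin{remark}\label{reading}
The statement of Theorem~2.4 in the arXiv version of \cite{BFM1} differs in two respects from its proof. The proof uses the bounds on the derivatives of the error that appear in \eqref{data} (Section~7.1 there). It also gives a regularity which depends on $\ell$, as in \eqref{old}, and not only on the smoothness of $F$ (Proposition~7.1 there). Sections~\ref{exloss} and \ref{exder} show that both restrictions are unavoidable, so our comparisons are with the result in this form.
\end{remark}

\begin{theorem}\label{analytic}
Assume HC and the hypotheses of Theorem~\ref{main} with $s=0$, and let $F$ be real analytic in $U$. Suppose that $\Kl$ and $R$ extend holomorphically to a set $\Omega_0$, and that the bounds \eqref{data} hold there wherever they make sense. Here, for some $\gamma>0$, either
\[
\Omega_0=\{z\in\CC^n:\ |z-x|<\gamma|x|\text{ for some }x\in V_{\rho_0}\},
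\]
or H3 holds and $\Omega_0=\{z:\ \mathrm{Re}\,z\in V_{\rho_0},\ |\mathrm{Im}\,z|<\gamma|\mathrm{Re}\,z|\}$. Then $K$ is real analytic in $V_\rho$.
\end{theorem}

\subsection{The converse}

Let $F_0$ be the time one map of the vector field $(p,q)$. It has the form \eqref{defF}. In the next statement, a \emph{solution} is a function $K=\iota+O(|x|^k)$ which satisfies \eqref{inv} on some $V_\rho$. Two solutions are identified if they agree near the origin.

\begin{theorem}\label{converse}
Let $p,q,V$ satisfy H1, H2 and H3. Let $s\ge0$ be an integer, $2\le k\le\kappa(s)$ and $\ell=k+N-1$. There is $E\in C^\infty(\RR^n\setminus\{0\},\RR^{n+m})$, with $D^jE=o(|x|^{\ell-j})$ for all $j$, such that for
\[
F(x,y)=F_0(x,y)+E(x),\qquad \Kl=\iota,\qquad R=\phi_1
\]
the following holds.
\begin{enumerate}
\item[(i)] If $k\le\kappa(0)$, there is either no solution or more than one.
\item[(ii)] If $k>\kappa(0)$, the unique solution is not $C^s$ on any $V_\rho$.
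\end{enumerate}
\end{theorem}

These data satisfy HF and \eqref{data} for every $s$, and $F$ is $C^{\lfloor\ell\rfloor}$ in a full neighborhood of the origin. Therefore, under H1, H2 and H3, \emph{the conclusion of Theorem~\ref{main} holds for all data if and only if $k>\kappa(s)$}.

\subsection{Existence results of invariant manifolds}

If $R$ is not prescribed, the exponent $\kappa_p$ plays no role. We introduce
\[
W^{\mathrm s}_{\rho,\delta}=\{z:\ F^i_x(z)\in V_\rho,\ |F^i_y(z)|<\delta|F^i_x(z)|\ \text{ for all }i\ge0\}.
\]
For small $\rho$ and $\delta$, the orbits in this set tend to the origin by H1.

\begin{theorem}\label{graph}
Let $s\ge1$ and $k\ge2$. Assume H1, H2, H3, HF and $g(\cdot,0)\in\X^s_{k+M-1}$. If $k>\kappa_q(s)$, then for small $\delta$ and $\rho$ there is $h\in\X^s_k$ on $V_\rho$ whose graph is mapped into itself by $F$. Every $O(|x|^k)$ function with this property agrees with $h$ near the origin. If $\kappa_q(0)<1$, the graph of $h$ is $W^{\mathrm s}_{\rho,\delta}$.
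\end{theorem}

For a $C^r$ map with $r\ge N+1$ one can always take $k=2$, so $\kappa_q(1)<2$ suffices for existence. This inequality follows from the hypotheses of \cite[Corollary~2.5]{BFM1}, which in addition needs \eqref{old} with $\ell=r$ and $s=1$. The condition $\kappa_q(0)<1$ follows from $B_q>-a_p$; the corresponding statement in \cite{BMS} assumes $B_q>0$.

\begin{corollary}\label{noloss}
Let $M<N$, let $F$ be $C^r$ with $N+1\le r\le\infty$, and assume H1, H2 and H3. Then, for small $\delta$ and $\rho$, $W^{\mathrm s}_{\rho,\delta}$ is the graph of a $C^r$ function on $V_\rho$.
\end{corollary}

\section{Examples}\label{examples}

Throughout this section $n=2$ and $m=1$.

\subsection{The size of the improvement}

Let $p=(-x_1^N,-ax_1^{N-1}x_2)$ with $1<a\le N$, let $q=x_1^{M-1}y$ with $M<N$, and let $V=\{|x_2|<x_1\}$. With the maximum norm, $\phi_t(x)=(\sigma x_1,\sigma^ax_2)$. Thus $|D\phi_t|\asymp\sigma^a$, $|D\phi_t^{-1}|\asymp\sigma^{-N}$ and $\kappa\equiv N$. In any norm we have $B_p/a_p\ge N$ and $A_p/d_p\le a$, by \eqref{rates} below. Take $N=10$ and $M=a=2$. Then \eqref{old} requires $\ell>19+7s$, whereas the exact condition is $\ell>19$ for every $s$.

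Now let $p=(x_1^2+x_2^2)(-x_1-\omega x_2,\ \omega x_1-x_2)$, $q=0$ and $V=\RR^2\setminus\{0\}$. Writing $\tau=\frac12\log(1+2t(x_1^2+x_2^2))$, the point $\phi_t(x)$ is $e^{-\tau}x$ rotated by the angle $\omega\tau$. For complex $x$ near $\Sigma$ the imaginary part of $\tau$ is bounded, so HC holds. Also $|D\phi_t|\asymp\sigma$ and $\det D\phi_t=\sigma^4$, so $\kappa\equiv3$ and the exact condition is $\ell>5$. In the Euclidean norm, \eqref{old} requires
\[
\ell>4+\sqrt{1+\omega^2}+s\big(\sqrt{1+\omega^2}-1\big).
\]
Since $|D\phi_t|\asymp\sigma$, no norm gives $A_p>b_p$. Likewise $p_0(x)=-x_1^{N-1}x$ on $\{|x_2|<x_1\}$ satisfies HC, but never $A_p>b_p$.

\subsection{The loss of differentiability for polynomial vector fields}\label{exloss}

The following is a variant of the example in \cite[Section~5.2]{BFM1}. Let $\mu,b>0$, let $\ell\ge4$ be an integer, $k=\ell-2$, and let $F$ be the time one map of
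\[
\dot x_1=-x_1^3,\qquad \dot x_2=-x_1^2x_2+\mu x_2(x_1^2-x_2^2),\qquad \dot y=bx_1^2y+x_1^{\ell-2}x_2^2 .
\]
Hypotheses H1, H2 and H3 hold on $V=\{|x_2|<2x_1\}$ with the norm $\max\{|x_1|,|x_2|/3\}$. In the time $\tau=-\log\sigma$, the slope $\vartheta=x_2/x_1$ satisfies $\vartheta'=\mu\vartheta(1-\vartheta^2)$. Hence $\max_\Sigma\Lambda\asymp e^{\mu\tau}$ and $\kappa_q(s)=\mu s-b$. The invariant graph is given by
\[
h(x)=-x_1^k\int_0^\infty e^{-(k+b)\tau}\,\frac{\vartheta^2e^{2\mu\tau}}{1+\vartheta^2(e^{2\mu\tau}-1)}\,d\tau .
\]
Let $j\ge1$ be the first integer with $2j\mu\ge k+b$. Expand the fraction in powers of $\vartheta^2$ up to $\vartheta^{2j-2}$. The coefficients are integrable. By monotone convergence, the remainder divided by $\vartheta^{2j}$ is unbounded as $\vartheta\to0$. Since $h$ is even in $x_2$, it is not $C^{2j}$. So the condition $k>\kappa_q(s)$ in Theorem~\ref{graph} is exact here for every even $s\ge2$.

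For $\ell$ large, $K=(x,h(x))$ is the solution which corresponds to the analytic data $\Kl=\iota$, $R=\phi_1$. Thus $C^\infty$ data need not give a $C^\infty$ solution.

If $bx_1^2y$ is replaced by $bx_1y$, then $M<N$ and the weight in the integral becomes $\exp(-k\tau-b(e^\tau-1)/x_1)$. All the Taylor coefficients are now finite, but they grow faster than any geometric sequence. The manifold is $C^\infty$ and not analytic, so HC cannot simply be omitted, even if $M<N$.

\subsection{The derivatives of the error}\label{exder}

Let $p=(-x_1^3,-2x_1^2x_2)$, $q=x_1^2y$, $V=\{|x_2|<x_1\}$, $F=F_0$ and $R=\phi_1$. The function $\xi=x_2/x_1^2$ is a first integral. For $c\ge1$ put
\[
\beta(\xi,\epsilon)=\Big(\frac{\xi^2+\epsilon^2}{1+\xi^2}\Big)^{1/2},\qquad \Kl(x)=\iota\big(\phi_{\beta(\xi,x_1^c)}(x)\big),\qquad K(x)=\iota\big(\phi_{\beta(\xi,0)}(x)\big).
\]
Then $\Kl-\iota\in\X^1_2$ and $K$ solves \eqref{inv}. Both $K-\Kl$ and the error of $\Kl$ are $O(|x|^{3+c})$, with $c$ as large as we wish. However, $K$ is not differentiable on $\{x_2=0\}$. So a bound on the error alone does not give a $C^1$ solution.

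\section{The flow of the leading term}\label{flow}

We use constantly that $\phi_t(\lambda x)=\lambda\phi_{\lambda^{N-1}t}(x)$ and $\Phi_*(t,\lambda x)=\Phi_*(\lambda^{N-1}t,x)$. The letters $c,C$ denote positive constants which may change from line to line.

\begin{lemma}\label{decay}
Assume H1 and H3$^-$. If $x\in\Co$, then $\phi_t(x)\in\Co$ for all $t\ge0$ and, for almost every $t$,
\[
-b_p|\phi_t(x)|^N\le\frac{d}{dt}|\phi_t(x)|\le-a_p|\phi_t(x)|^N .
\]
In particular, $\sigma(t,x)\asymp(1+t|x|^{N-1})^{-1/(N-1)}$ and $|p_0(x)|\asymp|x|^N$ on $\Co\setminus\{0\}$.
\end{lemma}

\begin{proof}
Suppose that $\lambda x\in V$ for small $\lambda$, and put $\xi_i=\lambda^{-1}R^i(\lambda x)\in\Co$. Then
\[
\xi_{i+1}=\xi_i+\lambda^{N-1}\big(p_0(\xi_i)+O(\lambda)\big),\qquad |\xi_{i+1}|\le|\xi_i|-\lambda^{N-1}\big(a_p-O(\lambda)\big)|\xi_i|^N .
\]
As $\lambda\to0$, these Euler polygons converge to $\phi_t(x)$ on bounded time intervals. This gives the invariance and the upper bound, in integrated form, and both extend to $\Co$ by continuity. The lower bound follows from the definition of $b_p$.
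\end{proof}

Consequently, for $*=p$, and for $*=q$ if $M=N$,
\begin{equation}\label{equiv}
k>\kappa_*(s)\iff |\Phi_*^{-1}|\,\Lambda^s\sigma^k\le C\sigma^\epsilon\quad\text{for some }C,\epsilon>0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{compare}]
Since $D\phi_t(x)p_0(x)=p_0(\phi_t(x))$, we have $|\Phi_p^{-1}|\ge c\sigma^{-N}$, and so $\kappa_p\ge N$. By homogeneity and continuity, the logarithmic norms of $Dp_0(x)$, $-Dp_0(x)$ and, if $M=N$, $-Q(x)$ are bounded on $\Co$ by $-A_p|x|^{N-1}$, $B_p|x|^{N-1}$ and $-B_q|x|^{N-1}$. By Lemma~\ref{decay}, $\int_0^t|\phi_u(x)|^{N-1}du$ lies between $b_p^{-1}\log(1/\sigma)$ and $a_p^{-1}\log(1/\sigma)$. Therefore
\begin{equation}\label{rates}
|D\phi_t|\le\sigma^{A_p/d_p},\qquad|\Phi_p^{-1}|\le\sigma^{-B_p/a_p},\qquad|\Phi_q^{-1}|\le\sigma^{B_q/c_p},
\end{equation}
which gives the upper bounds.

If $A_p>b_p$, there is $T$ with $|D\phi_T(\theta)|\le\sigma(T,\theta)/2$ on $\Sigma$. For small $\gamma$, the map $\phi_T$ then sends the closed complex ball $B(\theta,\gamma)$ into $B(\phi_T(\theta),\gamma|\phi_T(\theta)|)$. Rescaling and iterating, we get $|\phi_t(z)|\le C|\phi_t(\theta)|$ for $z\in B(\theta,\gamma)$. This is HC.
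\end{proof}

\begin{lemma}\label{interior}
Assume H1 and H3, and let $R(x)=x+p_0(x)+O(|x|^{N+1})$ on $V_{\rho_0}$. There is $c>0$ such that, for every small $x\in V$, the real ball $B(R^i(x),c|R^i(x)|)$ lies in $V_{\rho_0}$ for all large $i$. Moreover $\phi_1(\Sigma)\subset\bigcup_{\lambda>0}\lambda V$.
\end{lemma}

\begin{proof}
Let $x_0\in V$, $\lambda=|x_0|$, $x_i=R^i(x_0)$, and let $\nu\asymp\lambda^{1-N}$ be an integer. Then $|x_i|\asymp\lambda$ for $i\le\nu$. Given $|v|\le c\lambda$, the points $y_i=x_i+iv/\nu$ satisfy
\[
|y_{i+1}-y_i-p_0(y_i)|\le C(c+\lambda)\lambda^N<a_V|y_i|^N,\qquad i<\nu,
\]
if $c$ and $\lambda$ are small. By H3 and induction they belong to $V_{\rho_0}$. Hence $B(x_\nu,c\lambda)\subset V_{\rho_0}$.

Since $|R^i(x)|^{1-N}\asymp i$ for large $i$, the first claim follows by taking $x_0=R^{\lfloor i/2\rfloor}(x)$. For the second, take $R=\phi_1$, $\nu=\lambda^{1-N}$ and $x_0=\lambda\theta'\in V$, with $\theta'\in\Sigma$ close to a given $\theta\in\Sigma$. We get $\lambda\phi_1(\theta)\in B(\lambda\phi_1(\theta'),c\lambda)\subset V$.
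\end{proof}

\section{The invariant manifold. The differentiable case}\label{diff}

We prove Theorems~\ref{main} and \ref{graph} together. The unknown takes values in a space $\mathbb E$, and there are two settings:
\begin{align*}
\text{(I)}\quad&\mathbb E=\RR^{n+m},&\A(x)&=\begin{pmatrix}Dp_0(x)&D_yp(x,0)\\0&Q(x)\end{pmatrix},&\D(x)&=\begin{pmatrix}|x|^{N-1}&0\\0&|x|^{M-1}\end{pmatrix};\\
\text{(II)}\quad&\mathbb E=\RR^m,&\A(x)&=Q(x),&\D(x)&=|x|^{M-1}.
\end{align*}
We put $\bar\kappa=\kappa$ in (I) and $\bar\kappa=\kappa_q$ in (II). Hypotheses H1, H2 and H3$^-$ are in force.

\subsection{The linear equation along an orbit}

We call real or complex sequences $(x_i,J_i,\B_i)_{i\ge0}$ \emph{$\delta_0$-admissible} if
\begin{gather*}
0<|x_i|\le\delta_0,\qquad\mathrm{dist}(x_i,\Co)\le\delta_0|x_i|,\qquad|x_{i+1}-x_i-p_0(x_i)|\le\delta_0|x_i|^N,\\
|J_i-\Id-Dp_0(x_i)|\le\delta_0|x_i|^{N-1},\qquad|\D(x_i)^{-1}(\B_i-\Id-\A(x_i))|\le\delta_0 .
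\end{gather*}
If $U$ is a $j$-linear map, $UJ^{\otimes j}$ stands for $U(J\,\cdot,\dots,J\,\cdot)$. When $j=0$ the matrices $J_i$ are irrelevant.

\begin{lemma}\label{linear}
Let $k>\bar\kappa(s)$. There are $\delta_0,C_*>0$ with the following property. Take $0\le j\le s$, $\delta_0$-admissible sequences, and $j$-linear maps $T_i$ with $\|T\|:=\sup_i|\D(x_i)^{-1}T_i|/|x_i|^{k-j}<\infty$. Then
\begin{equation}\label{lin}
\B_iU_i-U_{i+1}J_i^{\otimes j}=T_i,\qquad i\ge0,
\end{equation}
has exactly one solution with $\|U\|:=\sup_i|U_i|/|x_i|^{k-j}<\infty$, and $\|U\|\le C_*\|T\|$.
\end{lemma}

\begin{proof}
First consider one diagonal block: $\B_i=\Id+\mathbf A(x_i)$ and $\D=|x|^{d-1}$, where $(\mathbf A,d)$ is $(Dp_0,N)$ or $(Q,M)$. For $i\le i'$ put
\[
\Pi(i,i')=|(\B_{i'-1}\cdots\B_i)^{-1}|\;|J_{i'-1}\cdots J_i|^j\,\Big(\frac{|x_{i'}|}{|x_i|}\Big)^{k-j}.
\]
This quantity is submultiplicative. If $d=N$, by \eqref{equiv} we can choose $t_*$ such that $|\Phi_*^{-1}|\Lambda^s\sigma^k\le1/4$ at time $t_*$ on $\Sigma$. If $d<N$, by H2 and compactness we can choose $t_*$ such that $|e^{-t_*Q}|\le1/4$ on $\Sigma$.

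Fix $i$, and let $\lambda=|x_i|$ and $\nu=\lfloor t_*\lambda^{1-d}\rfloor$. For $i\le i'\le i+\nu$, the triples
\[
\big(x_{i'}/\lambda,\ J_{i'-1}\cdots J_i,\ \B_{i'-1}\cdots\B_i\big)
\]
form an Euler polygon, of step $\lambda^{d-1}$ and with errors $O(\delta_0)$ in the vector field, for the system
\[
\begin{cases}\dot\xi=p_0(\xi),\quad\dot J=Dp_0(\xi)J,\quad\dot\Phi=\mathbf A(\xi)\Phi&\text{if }d=N,\\ \dot\xi=0,\quad\dot J=0,\quad\dot\Phi=Q(\xi)\Phi&\text{if }d<N.\end{cases}
\]
Its initial point is $O(\delta_0)$-close to $\Sigma\times\{\Id\}\times\{\Id\}$. By Gronwall's inequality, for small $\delta_0$ we have $\Pi(i,i+\nu)\le1/2$, and also $\Pi(i,i')\le C$ and $|x_{i'}|\le C\lambda$ in the whole range. Dividing $[i,\infty)$ into consecutive ranges of this kind, we obtain
\[
\lim_{i'\to\infty}\Pi(i,i')=0,\qquad\sum_{i'\ge i}\Pi(i,i')|x_{i'}|^{d-1}\le C .
\]
The first property gives uniqueness. The second shows that
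\[
U_i=\sum_{i'\ge i}(\B_{i'}\cdots\B_i)^{-1}\,T_{i'}\,(J_{i'-1}\cdots J_i)^{\otimes j}
\]
is a solution with $\|U\|\le C\|T\|$.

If $\B_i=\Id+\A(x_i)$ in setting (I), we solve for the $y$-component first. It contributes a term $O(|x_i|^{N-1+k-j}\|T\|)$ to the equation for the $x$-component, which we solve next. Finally, a general admissible $\B_i$ changes the operator in \eqref{lin} by one of norm at most $\delta_0$. A Neumann series concludes the proof.
\end{proof}

\subsection{Invariant graphs}

Let $\U=\{(x,u)\in V_\rho\times\mathbb E:|u|<\delta|x|\}$, and let $G=(G_1,G_2):\U\to\RR^n\times\mathbb E$ be $C^s$. If $s=0$, we suppose that $G_1$ does not depend on $u$ and that $D_uG_2$ exists and is continuous. With $\varepsilon=|x|+|u|/|x|$, we assume the following for all small $\rho$ and $\delta$.
\begin{itemize}
\item[G1] $G_1(\U)\subset V_\rho$ and $G_1=x+p_0(x)+O(\varepsilon|x|^N)$. If $s\ge1$, then $D_xG_1=\Id+Dp_0(x)+O(\varepsilon|x|^{N-1})$ and $D^a(G_1-x)=O(|x|^{N-a})$ for $1\le a\le s$.
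\item[G2] $D_uG_2=\Id+\A(x)+\D(x)O(\varepsilon)$, and $D_x^aD_u^b(G_2-u)=\D(x)O(|x|^{1-a-b})$ for $b\ge1$, $a+b\le s$.
\item[G3] $D_x^a(G_2-u)=\D(x)O(|x|^{k-a}+|u||x|^{-a})$ for $0\le a\le s$.
\end{itemize}

\begin{proposition}\label{section}
Let $k>\max\{1,\bar\kappa(s)\}$. For small $\delta$ and $\rho$ there is $w\in\X^s_k$ on $V_\rho$ whose graph lies in $\U$ and is mapped into itself by $G$. Every forward orbit $(x_i,u_i)$ in $\U$ with $u_i=O(|x_i|^k)$ lies on this graph. If $\bar\kappa(0)<1$, so does every forward orbit in $\U$.
\end{proposition}

\begin{proof}
Take $\delta_0$ from Lemma~\ref{linear}. If $\bar\kappa(0)<1$, take it so that the lemma also holds for $(k,s)=(1,0)$. We choose $\delta$ much smaller than $\delta_0$. We will define $w_0=0$ and $w_{\nu+1}$ by
\begin{equation}\label{gt}
G_2(x,w_{\nu+1}(x))=w_\nu\big(G_1(x,w_{\nu+1}(x))\big).
\end{equation}

\emph{Step 1. Construction and first bounds.} We claim that $|w_\nu|\le C_0|x|^k$ and, if $s\ge1$, $|Dw_\nu|\le C_1|x|^{k-1}$. The constants $C_0$ and $C_1$, fixed below, do not depend on $\nu$ or $\rho$. Suppose that this holds up to $\nu$. The function $\Theta_{\nu,x}(u)=G_2(x,u)-w_\nu(G_1(x,u))$ has derivative
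\begin{equation}\label{defB}
\B=D_uG_2-Dw_\nu(G_1)\,D_uG_1=\Id+\A(x)+\D(x)\,O(\delta+\rho+C_1\rho^{k-1}),
\end{equation}
where the term with $Dw_\nu$ is absent if $s=0$. For small $\rho$ this matrix is admissible and $|\B-\Id|\le1/2$. Also $|\Theta_{\nu,x}(0)|\le(C+C_0)|x|^k\le\delta|x|/4$. By the contraction principle, $\Theta_{\nu,x}$ has a unique zero $w_{\nu+1}(x)$ in $\{|u|<\delta|x|\}$, and this zero is $C^s$ in $x$.

Let $(x_i,u_i)$ be the orbit of $(x,w_{\nu+1}(x))$. Then $u_i=w_{\nu+1-i}(x_i)$ for $i\le\nu+1$, and $u_{\nu+1}=0$. For $i\le\nu$,
\[
\Big(\int_0^1D_uG_2(x_i,tu_i)\,dt\Big)u_i-u_{i+1}=-G_2(x_i,0).
\]
This is \eqref{lin} with $j=0$. Here and below we complete the sequences for $i>\nu$ by $U_i=T_i=0$ and admissible coefficients. By G3 and Lemma~\ref{linear}, $|w_{\nu+1}(x)|\le C_0|x|^k$, where $C_0=C_*\sup|\D^{-1}G_2(x,0)|/|x|^k$.

If $s\ge1$, differentiating \eqref{gt} shows that $U_i=Dw_{\nu+1-i}(x_i)$ satisfies
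\begin{equation}\label{riccati}
(D_uG_2-U_{i+1}D_uG_1)\,U_i-U_{i+1}D_xG_1=-D_xG_2\qquad\text{at }(x_i,u_i).
\end{equation}
This is \eqref{lin} with $j=1$, $J_i=D_xG_1$ and $\B_i$ as in \eqref{defB}. By G3, $\|T\|\le C(1+C_0)$. The induction closes with $C_1=C_*C(1+C_0)$.

\emph{Step 2. Higher derivatives.} Let $2\le j\le s$, and suppose that the $w_\nu$ are bounded in $\X^{j-1}_k$. Put $R_{\nu+1}(x)=G_1(x,w_{\nu+1}(x))$. Differentiating \eqref{gt} $j$ times, we get
\begin{equation}\label{higher}
\B\,D^jw_{\nu+1}-(D^jw_\nu\circ R_{\nu+1})\,(DR_{\nu+1})^{\otimes j}=T .
\end{equation}
The matrices $DR_{\nu+1}=D_xG_1+D_uG_1Dw_{\nu+1}$ are admissible. The term $T$ involves only derivatives of $w_\nu$ and $w_{\nu+1}$ of order less than $j$, and consists of two kinds of terms.

The first kind is $D_x^aD_u^b(G_2-u)\,D^{c_1}w_{\nu+1}\cdots D^{c_b}w_{\nu+1}$, with $a+\sum c_l=j$. If $b=0$, it is $\D\,O(|x|^{k-j})$ by G3. If $b\ge1$, it is $\D\,O(|x|^{1-j+b(k-1)})$ by G2, which is again $\D\,O(|x|^{k-j})$.

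The second kind is $(D^bw_\nu\circ R_{\nu+1})\,D^{c_1}R_{\nu+1}\cdots D^{c_b}R_{\nu+1}$, with $b<j$ and $\sum c_l=j$, where the summand $D_uG_1D^jw_{\nu+1}$ is removed from $D^jR_{\nu+1}$. By G1, each factor with $c_l\ge2$ is $O(|x|^{N-c_l})$, and there is at least one. So these terms are $O(|x|^{k-j+N-1})$, hence $\D\,O(|x|^{k-j})$.

We apply Lemma~\ref{linear} to \eqref{higher} along the orbit, as in Step 1. It follows that the $w_\nu$ are bounded in $\X^j_k$.

\emph{Step 3. Orbits are determined by $x_0$.} Let $(x_i,u_i)$ be an orbit in $\U$ with $u_i=O(|x_i|^{k'})$, where $k'=k$, or $k'=1>\bar\kappa(0)$. Put $U_i^\nu=u_i-w_{\nu-i}(x_i)$ for $i\le\nu$. The mean value formula for $\Theta_{\nu-i-1,x_i}$ gives $U^\nu_{i+1}=\B_i^\nu U_i^\nu$ with admissible $\B^\nu_i$. Also $|U_i^\nu|\le C|x_i|^{k'}$, uniformly in $\nu$. By a diagonal argument, every limit point of $U^\nu$ solves a homogeneous equation \eqref{lin} with admissible coefficients, and so it vanishes. Thus $w_\nu(x_0)\to u_0$.

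\emph{Step 4. Convergence.} Let $x'\to x\in V_\rho$ and $\nu\to\infty$ along arbitrary sequences. A subsequence of the orbits of $(x',w_\nu(x'))$ converges, term by term, to an orbit in $\U$ with $x_0=x$ and $|u_i|\le C_0|x_i|^k$. By Step 3, $w(x)=\lim w_\nu(x)$ exists and equals $u_0$. Hence $w_\nu(x')\to w(x)$, and so $w_\nu\to w$ uniformly on compact sets. The graph of $w$ is invariant by \eqref{gt}, and Step 3 gives the claims on orbits.

Now let $1\le j\le s$, and suppose that the derivatives of order less than $j$ converge uniformly on compact sets. Let $(U_i)$ be a limit point of the sequences $D^jw_{\nu-i}(x_i')$, where $x_i'$ runs along the orbit of $(x',w_\nu(x'))$. Then $|U_i|\le C|x_i|^{k-j}$.

If $j\ge2$, then $U$ solves the limit of \eqref{higher}, whose coefficients depend only on $x$. By Lemma~\ref{linear}, so does $U$. If $j=1$, then $U$ solves \eqref{riccati}, and two such limit points $U,U'$ satisfy
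\[
(D_uG_2-U'_{i+1}D_uG_1)(U_i-U'_i)=(U_{i+1}-U'_{i+1})(D_xG_1+D_uG_1U_i).
\]
So $U=U'$, again by Lemma~\ref{linear}. In both cases $D^jw_\nu(x')$ has a limit which depends only on $x$. Therefore $D^jw_\nu$ converges uniformly on compact sets, and $w\in\X^s_k$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
We use setting (I). Let $E=F\circ\Kl-\Kl\circ R$, $H=F-\Id$, $G_1=R(x)$ and
\[
G_2=F(\Kl(x)+u)-\Kl(R(x))=u+E(x)+H(\Kl(x)+u)-H(\Kl(x)).
\]
The graph of $K^>$ is invariant by $G$ if and only if $\Kl+K^>$ solves \eqref{inv}.

Condition G1 follows from \eqref{data} and H1. By HF we can write $H=H_1+H_2$, with $H_1\in\Y^{s+1}_1$ and $H_2\in\Y_k^{\max\{s,1\}}$. Since $q(x,0)\equiv0$, we have $D(p,q)(x,0)=\A(x)$. Together with $\Kl(x)+u=(x,0)+O(\varepsilon|x|)$ and the chain rule, this gives G2. The derivatives $D_x^a$ of $E$ and of the two terms containing $H_2$ are $\D\,O(|x|^{k-a})$. Those of
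\[
H_1(\Kl+u)-H_1(\Kl)=\int_0^1DH_1(\Kl+tu)\,u\,dt
\]
are $\D\,O(|u||x|^{-a})$. This is G3.

Proposition~\ref{section} now gives existence and uniqueness. By H1, $R^i(x)\to0$, and so $F^i(K(x))=K(R^i(x))\to0$. The limit of $DK$ follows from $K-\iota\in\X^1_2$.

Suppose finally that the hypotheses hold for all $s$. By uniqueness, the solution obtained on $V_\rho$ for $s=1$ is $C^s$ on some $V_{\rho_s}$. Every orbit enters $V_{\rho_s}$. Since the matrix \eqref{defB} is invertible, the implicit function theorem carries $C^s$ regularity backwards along the orbit. So $K$ is $C^\infty$ on $V_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graph} and Corollary~\ref{noloss}]
We use setting (II), with $u=y$ and $G=F$. On $\U$ we have $|F_x-x-p_0(x)|\le C(\delta+\rho)|x|^N$, so $G_1(\U)\subset V_\rho$ by H3 and H1. The other estimates in G1 and G2 are immediate. For G3 we write
\[
G_2-u=g(x,0)+\big(H_y(x,u)-H_y(x,0)\big)
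\]
and split $H$ as in the previous proof. Proposition~\ref{section} gives the theorem.

The corollary is the case $k=2$, $s=r$, since $\kappa_q=-\infty$. If $r=\infty$ we conclude as in the previous proof.
\end{proof}

\section{The analytic case}\label{anal}

\begin{proof}[Proof of Theorem~\ref{analytic}]
Locally $K=F^{-i}\circ K\circ R^i$, so it suffices to prove that $K$ is analytic near a high iterate of a given point. Call this iterate $x$. We may assume that $\lambda=|x|$ is as small as we need. We may also assume that $\Omega_0$ contains the complex balls $B(R^i(x),\gamma'|R^i(x)|)$, $i\ge0$, for a fixed $\gamma'>0$. For the second choice of $\Omega_0$ this is Lemma~\ref{interior}.

Let $\xi_i=\phi_i(x)$. By HC, Cauchy's estimates and homogeneity, there is $\gamma_1>0$ such that
\[
|D\phi_{i-l}(z)|\le C|\xi_i|/|\xi_l|\qquad\text{if }|z-\xi_l|\le\gamma_1|\xi_l|,\ l\le i .
\]
By Lemma~\ref{decay}, $\sum_l|\xi_l|^N\le C\lambda$. Let $|z-x|<\epsilon\lambda$ and $z_i=R^i(z)$. We have $z_{l+1}-\phi_1(z_l)=O(|z_l|^{N+1})$ and
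\[
z_i-\xi_i=\phi_i(z)-\phi_i(x)+\sum_{l<i}\Big[\phi_{i-l-1}(z_{l+1})-\phi_{i-l-1}(\phi_1(z_l))\Big].
\]
For small $\epsilon$ and $\lambda$, induction on $i$ gives
\[
|z_i-\xi_i|\le C\epsilon|\xi_i|+C|\xi_i|\sum_{l<i}|\xi_l|^N\le C(\epsilon+\lambda)|\xi_i| .
\]
We apply this first to $z=x$, and then to complex $z$. At each step the two estimates show that $z_i$ stays in $B(R^i(x),\gamma'|R^i(x)|/2)$, so the induction can continue.

Hence $\Omega=\bigcup_iR^i(B(x,\epsilon\lambda))$ is an open invariant subset of $\Omega_0$, and the orbits in it are $\delta_0$-admissible. Lemma~\ref{linear} holds for complex sequences. So Step 1 in the proof of Proposition~\ref{section}, with $s=0$, applies on $\Omega$. It shows that the functions $w_\nu=F^{-\nu}\circ\Kl\circ R^\nu-\Kl$ are holomorphic and uniformly bounded on $B(x,\epsilon\lambda)$. At real points near $x$ they converge to $K^>$. By Montel's theorem, $K^>$ is analytic near $x$.
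\end{proof}

\section{The converse}\label{conv}

In this section we prove Theorem~\ref{converse}. In case (i) we put $s=0$. We fix $*\in\{p,q\}$ with $k\le\kappa_*(s)$ and write $\Phi=\Phi_*$. If $*=q$, then $M=N$. A subscript $*$ denotes the $x$-component if $*=p$ and the $y$-component if $*=q$. All perturbations will take values in this component.

\subsection{A worst orbit}

\begin{lemma}\label{unif}
Let $W\ge0$ be continuous on $[0,\infty)\times(\Co\setminus\{0\})$, with
\[
W(t+u,x)\le W(t,x)\,W(u,\phi_t(x)),\qquad W(t,\lambda x)=W(\lambda^{N-1}t,x).
\]
Then either $W\le C\sigma^\epsilon$ for some $C,\epsilon>0$, or there is $\theta\in\Sigma$ such that $W(t,\theta)\ge1$ for all $t>0$.
\end{lemma}

\begin{proof}
Suppose that there is no such $\theta$. By compactness there are $\beta<1$ and $0<t_1\le t_2$ such that every $\theta\in\Sigma$ has a time $t\in[t_1,t_2]$ with $W(t,\theta)\le\beta$. Using homogeneity, we cut any orbit into consecutive pieces of this type. Each piece reduces the norm by at most a fixed factor, so $[0,t]$ contains at least $c\log(1/\sigma)-1$ complete pieces. Each of them contributes a factor $\beta$, and the remaining part contributes a bounded factor.
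\end{proof}

In particular, by \eqref{equiv}, the inequality $k>\kappa_*(s)$ can be checked in finite time. It holds if and only if $|\Phi_*^{-1}|\Lambda^s\sigma^k<1$ on $\Sigma$ at some time $t>0$.

Our perturbations will only detect directions transversal to the flow. We therefore define
\[
\Lambda^\perp(t,x)=\sigma(t,x)^{-1}\max\big\{|\zeta\circ D\phi_t(x)|:\ \zeta\in(\RR^n)^*,\ |\zeta|\le1,\ \zeta(p_0(\phi_t(x)))=0\big\}.
\]
Thus $\sigma\Lambda^\perp$ is the norm of the map induced by $D\phi_t$ on the quotients by $p_0$. We put
\[
W_0=|\Phi^{-1}|\sigma^k,\qquad W=W_0\,(\Lambda^\perp)^s,
\]
so that $W=W_0$ if $s=0$. Both functions satisfy the hypotheses of Lemma~\ref{unif}.

\begin{lemma}\label{worst}
There is $\theta\in\Sigma$ such that $\lambda\theta\in V$ for small $\lambda$ and $\inf_{t\ge0}W(t,\theta)>0$.
\end{lemma}

\begin{proof}
We claim that $W$ is not $O(\sigma^\epsilon)$ for any $\epsilon>0$. In case (i) this is \eqref{equiv}.

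In case (ii), take $x\in\Sigma$ and a unit vector $v$. Let $P(t)=p_0(\phi_t(x))$, and write $D\phi_t(x)v=a(t)P(t)+v^\perp(t)$ with $\langle v^\perp,P\rangle=0$ in the Euclidean product. Both $P$ and $D\phi_t(x)v$ solve the variational equation. Differentiating $\langle v^\perp,P\rangle=0$, we find
\[
\dot a\,\langle P,P\rangle=\langle Dp_0\,v^\perp,P\rangle+\langle v^\perp,Dp_0\,P\rangle .
\]
Since $|v^\perp|\le C\sigma\Lambda^\perp$ and $|P|\asymp\sigma^N$, it follows that $|\dot a|\le C\Lambda^\perp$. As $t\sigma^{N-1}$ is bounded,
\[
\Lambda(t,x)\le C\big(1+\max_{u\le t}\Lambda^\perp(u,x)\big).
\]
Therefore
\[
W_0(t,x)\Lambda(t,x)^s\le C\,W_0(t,x)+C\max_{u\le t}W(u,x)\,W_0(t-u,\phi_u(x)).
\]
In case (ii) we have $W_0\le C\sigma^\epsilon$. If $W$ satisfied a bound of the same type, \eqref{equiv} would give $k>\kappa_*(s)$. This proves the claim.

By Lemma~\ref{unif} there is $\theta_0\in\Sigma$ with $W(t,\theta_0)\ge1$ for all $t>0$. By submultiplicativity and Lemma~\ref{interior}, the point $\theta=\phi_1(\theta_0)/|\phi_1(\theta_0)|$ has the required properties.
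\end{proof}

\subsection{Reduction to a uniform bound}

Let $\E$ be the Fr\'echet space of functions $E\in C^\infty(\RR^n\setminus\{0\})$ which take values in the $*$-component, vanish for $|x|\ge1$, and satisfy $D^jE=o(|x|^{\ell-j})$ for all $j$. Its seminorms are $\sup|D^jE|/|x|^{\ell-j}$. The functions which vanish near the origin are dense in $\E$.

We argue by contradiction. Suppose that every $E\in\E$ has exactly one solution and, in case (ii), that this solution is $C^s$ on some $V_\rho$. In case (ii) we also fix a small point of $V$ on the ray of $\theta$, and denote its $R$-orbit by $(x_i)$.

For a large integer $C$, consider the set of those $E\in\E$ which have a solution on $V_{1/(2C)}$ with
\begin{equation}\label{baire}
|K(x)-\iota(x)|\le C|x|^k .
\end{equation}
In case (ii) we require in addition that the derivatives of $K$ of order less than $s$ be bounded and Lipschitz, with a given integer constant, on a given ball in $V_{1/(2C)}$ with rational radius and center at one of the $x_i$.

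These countably many sets cover $\E$. They are closed: by Tychonoff's theorem we can pass to pointwise limits of solutions, and the equation and the bounds persist. By Baire's theorem, one of them contains $E_0+\mathcal O$, where $E_0$ vanishes near the origin and $\mathcal O$ is a neighborhood of $0$ defined by finitely many seminorms. We may assume that these include all the orders up to $\max\{s,1\}$.

Let $e\in\mathcal O$ vanish near the origin, and let $K$ be the solution for $E_0+e$. By uniqueness for $E=0$, we have $K=\iota$ near the origin. Choose $\rho_1$, independent of $e$, so small that $F=F_0+e$ and $F$ is a diffeomorphism on the ball of radius $2\rho_1$. On $V_{\rho_1}$ we then have
\[
K=F^{-i}\circ\iota\circ R^i\qquad\text{for large }i .
\]
In particular $K$ is smooth there. If $*=p$, then $K_y=0$ there.

In case (ii), the invariance equation carries the bound on the ball forward along the orbit. After renumbering the orbit, we may thus assume that $x_0\in V_{\rho_1}$ and
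\begin{equation}\label{baire2}
|D^sK(x_0)|\le C',
\end{equation}
with $C'$ independent of $e$. We now construct perturbations $e$ that contradict \eqref{baire} in case (i) and \eqref{baire2} in case (ii).

\subsection{The perturbations}

Fix a small $\delta>0$ and a smooth function $0\le\chi\le1$, supported in $B(0,\delta)$ and equal to $1$ on $B(0,\delta/2)$. Let $\theta'\in\Sigma$ and let $v$ be a unit vector in the $*$-component. If $s\ge1$, let $\zeta$ be a unit covector with $\zeta(p_0(\theta'))=0$. Define a local first integral $\xi$ by $\xi(\phi_t(z))=\zeta(z-\theta')$, for $z$ in the hyperplane through $\theta'$ orthogonal to $p_0(\theta')$. Put
\[
b(x)=\chi(x-\theta')\,\xi(x)^s\,v .
\]
By compactness, all the derivatives of $b$ are bounded independently of $\theta'$, $\zeta$ and $v$.

By Lemma~\ref{decay}, an orbit in $\Co$ through $\theta'$ meets the support of $b$ only for $|t|\le C\delta$. So the derivatives of $b$ of order less than $s$ vanish along this orbit. Since $D\xi(\phi_t(\theta'))D\phi_t(\theta')=\zeta$, we have
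\begin{equation}\label{hump}
\int_{|t|\le C\delta}\Phi(t,\theta')^{-1}D^sb(\phi_t(\theta'))\,D\phi_t(\theta')^{\otimes s}\,dt=s!\,(Zv)\otimes\zeta^{\otimes s},
\end{equation}
where $Z=\int\chi(\phi_t(\theta')-\theta')\Phi(t,\theta')^{-1}dt$. This matrix equals $\Id+O(\delta)$ times a scalar which is at least $c\delta$. Hence $Z^{-1}$ is uniformly bounded.

Let $x_0\in V$, $\Gamma=\{\phi_t(x_0):t\ge0\}$, $0<\lambda\le|x_0|$ and $L\in\mathbb N$. For $1\le a\le L$, let $z_a=\phi_{\tau_a}(x_0)$ be the point of $\Gamma$ with norm $4^{-a}\lambda$, and let $b_a$ be a function as above with $\theta'=z_a/|z_a|$. We put
\[
e(x)=\epsilon_0\sum_{a=1}^L\pm|z_a|^\ell\,b_a(x/|z_a|).
\]
The summands have disjoint supports, contained in $\{0<|x|<\lambda\}$. So $e\in\mathcal O$ for some $\epsilon_0>0$ independent of $x_0$, $\lambda$ and $L$. For $x\in\Gamma$ let
\[
I(x)=\int_0^\infty\Phi(t,x)^{-1}D^se_*(\phi_t(x))\,D\phi_t(x)^{\otimes s}\,dt .
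\]
By \eqref{hump} and homogeneity, the contribution of the $a$-th summand to $I(x_0)$ is
\[
\pm\,\epsilon_0\,s!\,|z_a|^{k-s}\,\big(\Phi(\tau_a,x_0)^{-1}Z_av_a\big)\otimes\big(\zeta_a\circ D\phi_{\tau_a}(x_0)\big)^{\otimes s}.
\]
We choose $v_a$ and $\zeta_a$ so that its norm is at least $c|x_0|^{k-s}W(\tau_a,x_0)$. By the parallelogram law, we can then choose the signs so that
\begin{equation}\label{lower}
|I(x_0)|\ge c\,|x_0|^{k-s}\Big(\sum_{a=1}^LW(\tau_a,x_0)^2\Big)^{1/2},
\end{equation}
with $c$ independent of $x_0$, $\lambda$ and $L$.

\begin{lemma}\label{riemann}
Let $L$ be fixed, and let $x\in\Gamma\cap V$ with $|x|=\lambda$. Then, as $\lambda\to0$,
\[
D^s(K-\iota)_*(x)=-I(x)+o(\lambda^{k-s}).
\]
\end{lemma}

\begin{proof}
The maps $F$ and $F_0$ have the same derivatives of order less than $s$ along $\iota(\Gamma)$. Hence the derivatives of $K-\iota$ of order less than $s$ vanish on $\Gamma\cap V_{\rho_1}$. Put $y_i=R^i(x)$ and $U_i=D^s(K-\iota)(y_i)$. Then $U_i=0$ after $O(\lambda^{1-N})$ steps. Until then $|y_i|\asymp\lambda$, and the invariance equation gives
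\begin{equation}\label{rec}
U_{i+1}DR(y_i)^{\otimes s}=DF_0(y_i,0)\,U_i+D^se(y_i)+r_i .
\end{equation}
Here $r_i=0$ if $s\ge2$, and $r_i=De(y_i)(U_i)_x$ if $s=1$. If $s=0$, then $r_i=O(\lambda^{N-2}|U_i|^2+\lambda^{\ell-1}|U_i|)$.

Recall that either $K_y=0$ or $M=N$. So the relevant part of $DF_0(y_i,0)$ is $\Id+O(\lambda^{N-1})$. We get $U_i=O(\lambda^{k-s})$, from Gronwall's inequality if $s\ge1$ and from \eqref{baire} if $s=0$. In all cases $r_i=O(\lambda^{\ell-s+k-1})$.

The $*$-component of $DF_0(y_i,0)U_i$ is $\Phi(1,y_i)(U_i)_*$. Solving \eqref{rec} backwards,
\[
(U_0)_*=-\sum_i\Phi(i+1,x)^{-1}D^se_*(y_i)\,D\phi_i(x)^{\otimes s}+O(\lambda^{2k-1-s}).
\]
After division by $\lambda^{k-s}$, the sum is a Riemann sum of step $\lambda^{N-1}$ for $\lambda^{s-k}I(x)$. The integrand is uniformly $C^1$ and is supported in a bounded interval. Since $k>1$, the lemma follows.
\end{proof}

\subsection{End of the proof of Theorem~\ref{converse}}

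In case (i) we take $x_0=\lambda\theta$. By Lemma~\ref{worst} and homogeneity, $W(\tau_a,x_0)\ge c$. Then \eqref{lower} and Lemma~\ref{riemann} give
\[
|K(x_0)-\iota(x_0)|\ge\big(c\sqrt L-o(1)\big)\lambda^k .
\]
For $L$ large and then $\lambda$ small, this contradicts \eqref{baire}.

In case (ii) we take the point $x_0$ of \eqref{baire2} and $\lambda=|x_i|$, with $i\to\infty$. By Lemma~\ref{worst} and submultiplicativity, $\inf_tW(t,x_0)>0$. Between $x_0$ and $x_i$ the perturbation vanishes, so \eqref{rec} gives
\[
D^s(K-\iota)_*(x_0)=\Phi(i,x_0)^{-1}\,D^s(K-\iota)_*(x_i)\,D\phi_i(x_0)^{\otimes s}.
\]
The same formula relates $I(x_0)$ to $I(x_i)$.

The derivatives of $K-\iota$ and of $e$ of order $s-1$ vanish on $\Gamma$. Therefore both $D^s(K-\iota)_*(x_i)$ and $I(x_i)$ vanish when one of their arguments is $p_0(x_i)$. So the error term of Lemma~\ref{riemann} is transported by the quotient map, whose norm is $\sigma\Lambda^\perp$. We obtain
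\[
|D^s(K-\iota)_*(x_0)+I(x_0)|\le o(1)\,W(i,x_0)\le o(1)\,W(\tau_1,x_0).
\]
The last inequality holds because $|z_1|=|x_i|/4$, so that $\Phi$, $D\phi$ and their inverses are uniformly bounded along the arc from $x_i$ to $z_1$.

For large $i$ the right hand side is less than half of the bound in \eqref{lower}. Hence $|D^s(K-\iota)(x_0)|\ge c\sqrt L$, with $c$ independent of $L$. This contradicts \eqref{baire2} and completes the proof. \qed

\end{document}
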